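\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{problem}{Problem}
\newtheorem{conjecture}{Conjecture}
\newcommand{\tO}{\tilde{O}}
\newcommand{\PT}{\mathsf{P}}
\newcommand{\NC}{\mathsf{NC}}
\newcommand{\CC}{\mathsf{CC}}
\newcommand{\Test}{\mathsf{Test}}
\newcommand{\Collect}{\mathsf{Collect}}

\title{It's Even Harder to HAC with Average Linkage}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Average linkage Hierarchical Agglomerative Clustering (HAC) takes $\tO(n\sqrt m)$ time on a graph with $n$ vertices and $m$ edges. Bateni et al.\ gave conditional lower bounds of $n^{3/2-\epsilon}$ for combinatorial algorithms and $n^{\omega/2-\epsilon}$ for all algorithms, and proved $\CC$-hardness on trees of diameter $4$.

We strengthen all three results. For combinatorial algorithms, the same conjecture gives the tight bound $n^{1-\epsilon}\sqrt m$ at every density. For all algorithms, we obtain $n^{4/3-\epsilon}$ on sparse graphs from a hypothesis on sparse matrix multiplication. If vertices may arrive online, we obtain the tight bound $n^{1-\epsilon}\sqrt m$ for all algorithms from the OMv conjecture. On trees of diameter $4$ the problem is $\PT$-complete, whereas on trees of diameter $3$ it is in $\NC$. Finally, we give an algorithm with running time $m^{3/2}/2^{\Omega(\sqrt{\log m})}$, which becomes $O(m^{3/2-\epsilon})$ if the OMv conjecture fails.
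\end{abstract}

\section{Introduction}

Hierarchical Agglomerative Clustering (HAC) builds a hierarchy on the vertices of a weighted similarity graph by greedily joining clusters, starting from singletons. With \emph{average linkage}, it joins two clusters that maximize the weight between them divided by the product of their sizes. This normalization makes the method expensive: a cluster that absorbs one vertex changes its similarity to all of its neighbors.

The fastest known exact algorithm, due to Dhulipala, Eisenstat, \L{}\k{a}cki, Mirrokni and Shi~\cite{DELMS21}, takes $\tO(n\sqrt m)$ time. The same authors proved that the problem is $\PT$-complete on general graphs~\cite{DELMS22}.

The closest work to ours is that of Bateni, Dhulipala, Gowda, Hershkowitz, Jayaram and \L{}\k{a}cki~\cite{B24}. Under the Combinatorial Boolean Matrix Multiplication (BMM) conjecture, they ruled out combinatorial algorithms with running time $O(n^{3/2-\epsilon})$. This is tight for $m=O(n)$, but leaves a polynomial gap at $m=n^\gamma$ for every $1<\gamma<2$. For unrestricted algorithms their conditional bound is $n^{\omega/2-\epsilon}$, where $\omega$ is the matrix multiplication exponent. That bound is trivial if $\omega=2$, and it is below $n^{9/8}$ by the recently announced $\omega\le 9/4$~\cite{O26}. They asked whether algebraic techniques can beat $n^{3/2}$. In the parallel setting, they showed that HAC on trees of diameter $4$ is hard for the comparator circuit class $\CC\subseteq\PT$. We know of no later improvement to these results.

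\subsection{Our Contributions}

We study three questions.
\begin{enumerate}
\item \textbf{Denser Graphs:} Is $n\sqrt m$ the right bound when $m\gg n$?
\item \textbf{Algebraic Algorithms:} How much can fast matrix multiplication help?
\item \textbf{Trees:} Is HAC on trees as hard to parallelize as HAC on general graphs?
\end{enumerate}
The conjectures we use are stated in Section~\ref{sec:lower}. For combinatorial algorithms we settle the first question, under the same assumption as~\cite{B24}.

\begin{theorem}\label{thm:comb}
Fix $\gamma\in[1,2)$ and $\epsilon>0$. Under the Combinatorial BMM conjecture, no combinatorial algorithm solves average linkage HAC on graphs with $m=\Theta(n^\gamma)$ edges in $O(n^{1-\epsilon}\sqrt m)$ time.
\end{theorem}

For unrestricted algorithms we raise the exponent from $\omega/2$ to $4/3$, so the bound stays superlinear even if $\omega=2$. The assumption differs from that of~\cite{B24}. It is one case of a hypothesis of Abboud, Bringmann, Fischer and K\"unnemann~\cite{ABFK24}.

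\begin{theorem}\label{thm:all}
Under Conjecture~\ref{conj:sparse}, no algorithm solves average linkage HAC on graphs with $O(n)$ edges in $O(n^{4/3-\epsilon})$ time for any $\epsilon>0$.
\end{theorem}

We get the full bound against all algorithms if they cannot see the whole input in advance. In \emph{online} HAC, requests to perform the next merge are interleaved with insertions of new vertices.

\begin{theorem}\label{thm:online}
Online average linkage HAC can be solved in $\tO(n\sqrt m)$ total time. Under the Online Matrix-Vector (OMv) conjecture, for every $\gamma\in[1,2)$ and $\epsilon>0$, no algorithm solves it in $O(n^{1-\epsilon}\sqrt m)$ total time when $m=\Theta(n^\gamma)$.
\end{theorem}

All three lower bounds use the leaf gadget of~\cite{B24}. We observe that it tests whether arbitrary vertex sets are independent, and that the number of tests can be chosen separately from the size and density of the graph.

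Next we answer the third question, with the smallest possible diameter unless $\NC=\PT$.

\begin{theorem}\label{thm:tree}
Average linkage HAC is $\PT$-complete on trees of diameter $4$, and on trees of maximum degree $3$. On trees of diameter at most $3$ it is in $\NC$.
\end{theorem}

As in~\cite{B24}, the hard tree has a large root that competes with leaves for its children. The new idea is to use the size of the root as a counter and each child as a memory cell that is written once and read once. This suffices to evaluate any circuit.

Finally, we show that fast matrix multiplication does help. On sparse graphs, the following improves on~\cite{DELMS21} by more than any polylogarithmic factor.

\begin{theorem}\label{thm:alg}
For polynomially bounded integer weights, a randomized algorithm solves average linkage HAC in $m^{3/2}/2^{\Omega(\sqrt{\log m})}$ time with high probability. If the OMv conjecture is false, the time improves to $O(m^{3/2-\epsilon})$ for some $\epsilon>0$.
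\end{theorem}

We do not determine the exponent for unrestricted offline algorithms on sparse graphs: it remains between $4/3$ (conditionally) and $3/2$. By Theorem~\ref{thm:alg}, any hypothesis that yields $3/2$ for randomized algorithms must itself imply the OMv conjecture.

\section{Preliminaries}

Edge weights are positive integers bounded by a polynomial in $n$, and graphs have no isolated vertices. We work on the word RAM, and $\tO$ hides polylogarithmic factors. For clusters $A,B$, let $w(A,B)$ be the total weight between them. Their \emph{similarity} is $w(A,B)/(|A||B|)$. The \emph{volume} of a cluster is the sum of the degrees of its vertices in the input graph, so it is at least the size of the cluster.

A \emph{run} starts from singletons and merges a pair of maximum similarity until no two clusters are adjacent. An algorithm may output any run, and our reductions are correct for every run. In the online problem, the algorithm knows upper bounds $n$ and $m$. Each operation either inserts a singleton with edges to existing vertices, or asks the algorithm to merge and report a pair of maximum similarity.

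Each of our constructions has a scale $Z$. The \emph{length} of a pair of clusters is $Z$ divided by their similarity, so HAC merges a shortest pair. The constructions also give each node $v$ an initial size $s(v)$. The next lemma, which appears for stars in~\cite{B24}, removes these sizes.

\begin{lemma}\label{lem:size}
Let $n=\sum_v s(v)$ and let $W$ be the largest weight. Replace each node $v$ by a tree on $s(v)$ vertices with edge weights $n^2W+1$, and attach each edge at $v$ to any vertex of this tree. Every run on the new graph first contracts the trees and then continues as a run on the graph with initial sizes.
\end{lemma}
\begin{proof}
Two clusters joined by a tree edge have similarity greater than $W$. Two clusters contained in different trees have similarity at most $W$.
\end{proof}

\section{Conditional Lower Bounds for Average Linkage HAC}\label{sec:lower}

This section proves Theorems~\ref{thm:comb}--\ref{thm:online}. The following conjectures are asserted for every $\epsilon>0$ and for bounded-error randomized algorithms. All products are Boolean.

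\begin{conjecture}[Combinatorial BMM]\label{conj:bmm}
No combinatorial algorithm multiplies two $N\times N$ matrices in $O(N^{3-\epsilon})$ time.
\end{conjecture}

By~\cite{VW18}, this conjecture rules out combinatorial $O(N^{3-\epsilon})$-time triangle detection on $N$ vertices.

\begin{conjecture}[A case of PS-AE-Triangle~\cite{ABFK24}]\label{conj:sparse}
No algorithm multiplies a $K\times K^3$ matrix with at most $K^{7/2}$ ones by a $K^3\times\sqrt K$ matrix in $O(K^{4-\epsilon})$ time.
\end{conjecture}

Both the naive sparse algorithm and an ideal dense algorithm need $K^4$ time here. In the notation of~\cite{ABFK24}, such a product solves PS-AE-Triangle$(\sqrt K,K^3,K,K^{7/2})$, for which their hypothesis asserts $K^{4-o(1)}$ time whatever the value of $\omega$. We assume only this case. The restriction matters, because recent algorithms for selected entries of thin products~\cite{AV26,M26} affect the cases in which the second matrix has very few columns, up to about $K^{0.17}$. To our knowledge these methods do not reach $\sqrt K$ columns.

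\begin{conjecture}[OMv~\cite{HKNS15}]\label{conj:omv}
No algorithm, given an $N\times N$ matrix and then $N$ vectors one at a time, outputs each matrix-vector product before seeing the next vector in $O(N^{3-\epsilon})$ total time.
\end{conjecture}

\subsection{Reduction}

All three proofs pass through one problem.

\begin{problem}[\textsf{Independence Testing}]
Given a graph $G$ with $K$ vertices and $M$ edges, possibly with isolated vertices, and $L$ vertex sets, decide whether all the sets are independent.
\end{problem}

\paragraph{Constructing $G'$}
Index the sets as $Q_L,\dots,Q_{2L-1}$ and let $Z=8L^2$. Each vertex of $G$ becomes a \emph{core} of initial size $L$, and each edge of $G$ gets weight $Z$. For each \emph{round} $s=L,\dots,2L-1$, attach one leaf to each core $v$. Its edge has an integer weight $a$ such that
\[
Z/a\in(s-\tfrac12,\,s)\ \text{ if } v\notin Q_s,
\qquad
Z/a\in(s,\,s+\tfrac12)\ \text{ if } v\in Q_s .
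\]
Such an integer exists, since the allowed interval for $a$ has width at least $Z/(s(2s+1))>1$. After applying Lemma~\ref{lem:size}, the graph $G'$ has $2KL$ vertices and at most $M+2KL$ edges.

\paragraph{Running HAC on $G'$}

\begin{lemma}\label{lem:round}
Suppose that no two cores have merged and that each core has absorbed exactly its leaves from the rounds before $s$. If $Q_s$ is independent, the next $K$ merges absorb the leaves of round $s$. Otherwise one of the next $K$ merges joins two cores. This holds whether or not the leaves of later rounds are present.
\end{lemma}
\begin{proof}
Call a core \emph{waiting} if it has not absorbed its round-$s$ leaf. A waiting core has size $s$. As long as only round-$s$ leaves are absorbed, adjacent pairs have these lengths:
\begin{itemize}
\item less than $s^2$, for a waiting core outside $Q_s$ and its round-$s$ leaf;
\item exactly $s^2$, for two waiting cores;
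\item strictly between $s^2$ and $s(s+\frac12)$, for a waiting core in $Q_s$ and its round-$s$ leaf;
\item more than $s(s+\frac12)$, for every other pair.
\end{itemize}
Thus the cores outside $Q_s$ absorb their leaves first, which leaves exactly $Q_s$ waiting. If $Q_s$ spans an edge, two cores merge next. Otherwise the cores of $Q_s$ absorb their leaves.
\end{proof}

By induction, all sets are independent if and only if no two cores merge in the first $KL$ merges after the cores are formed.

\paragraph{Completing the Reductions}
We may pad an instance with a separate component, since this does not affect the other merges. We may also decrease $\epsilon$ until the supposed running time covers the linear cost of building $G'$. For a randomized algorithm, we decide each test by a majority of logarithmically many copies.

\begin{proof}[Proof of Theorem~\ref{thm:comb}]
A graph on $K$ vertices is triangle-free if and only if all $K$ neighborhoods are independent. Test them in $O(K/L)$ groups of $L=\lceil K^{2/\gamma-1}\rceil\le K$, filling the last group with empty sets. Each HAC instance has $n=\Theta(KL)=\Theta(K^{2/\gamma})$ and, after padding, $m=\Theta(K^2)=\Theta(n^\gamma)$. The supposed algorithm solves it in $O(K^{2-\epsilon}L)$ time. So we detect triangles combinatorially in $\tO(K^{3-\epsilon})$ time, contradicting Conjecture~\ref{conj:bmm}.
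\end{proof}

The next two proofs charge each failed test to a new output entry, as in~\cite{VW18,HKNS15}.

\begin{proof}[Proof of Theorem~\ref{thm:all}]
Let $A,B$ be the matrices of Conjecture~\ref{conj:sparse} and let $L=\sqrt K$. Cut $A$ into $K^2$ blocks of $K$ columns, and split the ones of each block into as few \emph{pieces} of at most $K^{3/2}$ ones as possible. There are at most $2K^2$ pieces. Each is a bipartite graph between $K$ rows and $K$ columns.

Start with the $K\times L$ matrix $C=0$ and process the pieces in turn. For each $k\le L$, form the set consisting of the piece's columns $j$ with $B_{jk}=1$ and its rows $i$ with $C_{ik}=0$. If all $L$ sets are independent in the piece, then its product with $B$ adds nothing to $C$, and we skip it. Otherwise we add this product to $C$ directly, in $O(K^{3/2}L)=O(K^2)$ time. Doing so sets a new entry of $C$, so it happens at most $KL=K^{3/2}$ times. At the end $C=AB$.

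Each test is a HAC instance with $O(K^{3/2})$ vertices and edges, which the supposed algorithm solves in $O(K^{2-3\epsilon/2})$ time. The total is $\tO(K^{4-3\epsilon/2}+K^{7/2})$, contradicting Conjecture~\ref{conj:sparse}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:online}]
For the lower bound, cut the $N\times N$ matrix into $K\times K$ tiles, where $K=\lceil N^{1/4}\rceil$, and let $L=\lceil K^{2/\gamma-1}\rceil$. View each tile as a bipartite graph on $2K$ vertices. Start an online instance for it by inserting and forming its cores. With up to $L$ rounds of leaves, this instance fits within bounds $n=\Theta(KL)$ and $m=\Theta(K^2)=\Theta(n^\gamma)$. It therefore costs $O(K^{2-\epsilon}L)$ in total.

Given a vector $v$, set all outputs to $0$ and visit the tiles in turn. For a tile, let $Q$ consist of its columns $j$ with $v_j=1$ and its rows whose output is still $0$. Insert a round of leaves for $Q$ and request $2K$ merges. By Lemma~\ref{lem:round}, these reveal whether $Q$ is independent. If it is not, process the tile directly in $O(K^2)$ time, which sets a new output, and restart its instance. Also restart an instance once it has used $L$ rounds.

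Over all $N$ vectors we start $O((N/K)^2(N/L)+N^2)$ instances. The total time is $\tO(N^3K^{-\epsilon}+N^2K^3)$, contradicting Conjecture~\ref{conj:omv}.

For the upper bound we adapt the heaps of~\cite{DELMS21}. Call a cluster \emph{big} if its volume is at least $\sqrt m$. There are at most $2\sqrt m$ big clusters. Each cluster $A$ keeps its neighbors $B$ in a heap keyed by $w(A,B)/|B|$, omitting the big neighbors if $A$ is not big. A global heap holds the top key of each cluster $A$ divided by $|A|$. Every adjacent pair is represented, and each cluster occurs in $O(\sqrt m)$ heaps, so updating keys after a merge costs $\tO(\sqrt m)$. The remaining work is to insert edges, to move the edges of the smaller-volume cluster in each merge, and to revise the entries of a cluster when it becomes big. This costs $\tO(m)$ in total.
\end{proof}

\section{Average Linkage HAC is $\PT$-Complete on Trees}

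We use the following decision problem: given vertices $u,v,x$, does $v$ share a cluster with $u$ before it shares one with $x$? With ties broken by a fixed order on the edges, it is in $\PT$. The search problem of~\cite{B24} asks for the step at which two given vertices meet, so two calls to it answer our question.

We first show that an intermediate problem is hard.

\begin{problem}[\textsf{Token Counter}]
There is a counter $X$, initially $0$, and a set of tokens. Token $j$ has an integer value $c_j\ge1$ and an integer threshold $\theta_j\ge0$, both given in unary. \emph{Spending} it adds $c_j$ to $X$. A program is a list of instructions that contains, for every token $j$, one $\Test(j)$ and one later $\Collect(j)$:
\begin{itemize}
\item $\Test(j)$ spends $j$ if $X\le\theta_j$;
\item $\Collect(j)$ spends $j$ if it has not been spent.
\end{itemize}
Decide whether a designated token is spent by its $\Test$.
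\end{problem}

\begin{lemma}\label{lem:token}
\textsf{Token Counter} is $\PT$-hard under logspace reductions.
\end{lemma}
\begin{proof}
Evaluating a topologically ordered circuit of NOR gates of fan-in at most two is $\PT$-complete~\cite{GHR95}. A gate with no inputs is true, which supplies the constants. Give every wire a token of value $1$. We maintain that this token is spent by its $\Test$ if and only if the wire is false.

Process the gates in order. Consider a gate with $f$ outgoing wires, and suppose $X=B$ when we reach it. Append the following instructions.
\begin{enumerate}
\item Collect the tokens of its incoming wires.
\item Test a new \emph{gate token} with value $f+3$ and threshold $B$.
\item Test the tokens of its outgoing wires, each with threshold $B+f+2$.
\item Test two new \emph{filler tokens}, each with value $1$ and threshold $B+f+2$.
\end{enumerate}
After step 1, $X-B$ is the number of true inputs. If the gate is true, this number is $0$. Then step 2 sets $X=B+f+3$, and steps 3 and 4 spend nothing. If the gate is false, then $X\in\{B+1,B+2\}$. Step 2 spends nothing, step 3 spends all $f$ tokens, and step 4 raises $X$ to exactly $B+f+3$.

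So the invariant holds, and $X$ grows by $f+3$ in both cases. Each $B$ is therefore a prefix sum computable in logarithmic space. Collect all gate and filler tokens at the end of the program, and designate the token of the output gate.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:tree}]
Take a program with $I$ instructions, and let $C=\sum_jc_j$ and $D=IC+1$. The \emph{time} of the $i$-th instruction is $D+i$. Let $p_j<p'_j$ be the times of $\Test(j)$ and $\Collect(j)$. Set
\[
\rho=C(D+I),\qquad T_j=\rho+(\theta_j+1)D,\qquad Z=\max_jT_j^2,\qquad a_j=\lfloor Zc_j/T_j\rfloor+1 .
\]
Since $Zc_j/(T_j-1)-Zc_j/T_j>1$, the number $\tau_j=Zc_j/a_j$ lies strictly between $T_j-1$ and $T_j$.

The tree has a root of initial size $\rho$. For each token $j$, the root has a child $v_j$ of initial size $c_jp_j$, attached with weight $Zc_j$. This child has $c_j(p'_j-p_j)$ leaves, each attached with weight $a_j$. All these numbers are polynomially bounded and computable in logarithmic space.

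Fix a run, and let $S$ denote the current size of the root's cluster. Until $v_j$ joins the root, define its \emph{clock} $t_j\in[p_j,p'_j]$ to be the size of its cluster divided by $c_j$. There are three kinds of adjacent pairs:
\begin{itemize}
\item the root and a child $v_j$, of length $St_j$;
\item a child $v_j$ and one of its leaves, of length $\tau_jt_j$;
\item the root and a leaf of a child $v_j$ that has already joined it, of length $S\tau_j/c_j$.
\end{itemize}
We have $\tau_j/c_j>\rho/C=D+I$, and every clock is at most $D+I$. So no pair of the third kind merges while a child remains. Comparing the other lengths gives two facts.
\begin{enumerate}
\item[(i)] The child $v_j$ can absorb a leaf only when $S\ge T_j$. While it has a leaf left, it can join the root only when $S<T_j$. Since $S$ never decreases, $v_j$ joins either with clock $p_j$ and $S<T_j$, or with clock $p'_j$.
\item[(ii)] A child that joins the root has the least clock among the remaining children. Clocks never decrease and instruction times are distinct, so successive joins have strictly increasing clocks.
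\end{enumerate}

We claim that children join in the order in which their tokens are spent, and that each joins with its clock equal to the time of spending. Suppose this holds for the joins so far, and let $X$ be the counter after the corresponding tokens are spent. Each joined child contributed $c_j$ times its clock to $S$. Hence
\[
\rho+XD\le S\le\rho+XD+IC<\rho+(X+1)D .
\]
So for every $j$ we have $S<T_j$ if and only if $X\le\theta_j$.

Suppose the program next spends token $j$, at time $t$, and the next child to join is $v_k$, with clock $t'$. If $t=p_j$, then $S<T_j$, so by (i) the clock of $v_j$ is still $t$ when $v_k$ joins. If $t=p'_j$, that clock is at most $t$. In both cases (ii) gives $t'\le t$. Conversely, by (i) and (ii), $t'$ is the time of an instruction for the unspent token $k$, and this instruction comes after the last spending. By (i), it spends $k$ if it is reached with counter $X$. Hence $t\le t'$. So $t=t'$ and $j=k$, which proves the claim.

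It follows that token $j$ is spent by its $\Test$ if and only if $v_j$ joins the root before it shares a cluster with any one fixed leaf of its own. Together with Lemma~\ref{lem:token}, this proves $\PT$-hardness with initial sizes.

Now apply Lemma~\ref{lem:size}. If we use stars and attach all original edges to their centers, the tree has depth $2$ and diameter $4$. Alternatively, note that every node has degree at most its initial size. So we can use paths and attach at most one original edge to each path vertex, which gives maximum degree $3$.

Finally, a tree of diameter at most $3$ consists of an edge $uv$ and leaves attached to $u$ or $v$. Until $uv$ is contracted, $u$ absorbs its leaves in order of weight $a_1\ge a_2\ge\cdots$, the $k$-th at similarity $a_k/k$. The same holds for $v$. The run therefore follows the sorted union of two decreasing sequences. Test in parallel, for each prefix of this union, whether $uv$ would be chosen next. It is contracted after the first such prefix. What remains is a star, whose leaves are absorbed in sorted order. All of this is in $\NC$.
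\end{proof}

\section{An $m^{3/2}/2^{\Omega(\sqrt{\log m})}$ Upper Bound}

We prove Theorem~\ref{thm:alg} by reducing HAC to OMv. Pairs of high-degree clusters are expensive to track, but they rarely merge. We therefore run HAC for a while as if they never merge, and then check the whole stretch with one matrix-vector query.

Assume that the problem in Conjecture~\ref{conj:omv} can be solved in $O(N^3/F(N))$ time, where $F(N)$ is $2^{\delta\sqrt{\log N}}$ or $N^\delta$ for a constant $0<\delta\le1$. Larsen and Williams~\cite{LW17} give a randomized algorithm of the first kind. One of the second kind exists if the conjecture is false. Majority voting makes the error probability an arbitrarily small inverse polynomial in $m$. Each product has a unique correct answer, so until the first error our queries are those we would make with an exact oracle. A union bound therefore lets us assume that all products are correct.

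For sufficiently large $m$, set
\[
b=\lceil m^{1/100}\rceil,\quad R=\lfloor F(b)^{1/12}\rfloor,\quad \Gamma=b^{10},\quad d=\lceil\sqrt m/R^{1/4}\rceil,\quad H=\lceil 2m/d\rceil .
\]
Then $R^{12}\le b$ and $\Gamma^3\le d\le\sqrt m\le H$. We will obtain running time $\tO(m^{3/2}/R^{1/4})$, which gives both parts of the theorem.

\subsection{Finding Best Neighbors with OMv}

Given weights $w_{ij}\ge0$ and sizes $s_j$, call a column $j$ \emph{best} for row $i$ if it minimizes $s_j/w_{ij}$, where $s_j/0=\infty$. Our goal is the following data structure.

\begin{lemma}\label{lem:best}
Let $w$ be an $H\times H$ matrix of nonnegative integers that undergoes $O(H^2)$ entry updates, interleaved with $O(H)$ queries. A query gives an integer vector $s$, with entries at least $\Gamma^3$ and sum $O(H^2)$, and asks for a best column for every row. If the $\ell_1$ distances between consecutive query vectors sum to $\tO(H^2)$, then all operations can be performed online in $\tO(H^3/R)$ time, with high probability.
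\end{lemma}

Two devices below come from the reductions of Hu and Polak~\cite{HP24} for equality and bounded monotone min-plus OMv: splitting values into frequent and rare ones, and sampling a nearly best column. Our keys are ratios rather than sums of small integers, and they must be compared exactly. Lemma~\ref{lem:pivot} handles this.

\begin{lemma}\label{lem:match}
Suppose we are given $b$ lists, each with $O(Rb)$ distinct pairs $(j,a)\in[b]\times\mathbb Z$. A query gives $v\in\mathbb Z^b$ and asks for the first pair with $v_j=a$, if any, in each list. Any $q$ queries can be answered online in $\tO(b^5+qb^2/R^2)$ total time.
\end{lemma}
\begin{proof}
Call a pair \emph{frequent} if it occurs in more than $b/R^4$ lists. There are $O(R^5b)$ frequent pairs. Cut the lists into $O(R^5b)$ segments in total, each of length at most $\lceil b/R^4\rceil$. Form the incidence matrix of segments and frequent pairs, padded to dimension $N=\Theta(R^5b)$.

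For a query, one product with this matrix marks the segments that contain a frequent matching pair. For each of the at most $b$ other matching pairs, go through its occurrences and mark their segments. Then scan the first marked segment of every list. Apart from the product, this takes $\tO(b^2/R^4)$ time. Restarting the OMv algorithm every $N$ queries, the products take $\tO(N^3+qN^2/F(N))=\tO(b^5+qR^{10}b^2/R^{12})$ time.
\end{proof}

\begin{lemma}\label{lem:pivot}
Fix a nonnegative $b\times b$ matrix $w$ and an integer $z\ge\Gamma^3$. A query gives an integer vector $s\in[z-\Gamma,z+\Gamma]^b$ and a \emph{pivot} column $r$. It must return a column for every row, and this column must be best for each row $i$ that satisfies
\begin{equation}\label{eq:near}
w_{ir}>0\qquad\text{and}\qquad \min_j\frac{s_j}{w_{ij}}\ge\frac{s_r-3R}{w_{ir}} .
\end{equation}
Any $q$ queries can be answered online in $\tO(\Gamma+qb^2/R^2)$ total time.
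\end{lemma}
\begin{proof}
Let $\sigma\in[z-\Gamma,z+\Gamma]$. If $w_{ir}=0$, let the list $\Lambda_i(r,\sigma)$ be empty. Otherwise let it consist of the integer pairs $(j,a)$ with $w_{ij}>0$, $|a|\le2\Gamma$ and
\begin{equation}\label{eq:list}
\frac{\sigma-3R}{w_{ir}}\le\frac{\sigma+a}{w_{ij}}\le\frac{\sigma}{w_{ir}} ,
\end{equation}
sorted by the middle term, with ties broken lexicographically. For a query, take $\sigma=s_r$ and $v_j=s_j-\sigma$. If \eqref{eq:near} holds, the list contains $(j,v_j)$ for every best column $j$. So its first matching pair gives a best column.

We show that the lists are short and that few different lists occur. Fix $i,r,j$ and let $\eta=w_{ij}/w_{ir}$. If \eqref{eq:list} holds for some allowed $\sigma$ and $a$, then
\[
\frac{\sigma+a}{\sigma}\le\eta\le\frac{\sigma+a}{\sigma-3R},
\]
so $|\eta-1|=O(\Gamma/z)=O(\Gamma^{-2})$. Hence $\sigma(\eta-1)$ varies by only $O(1/\Gamma)$ over the whole range of $\sigma$. Condition \eqref{eq:list} says that $\sigma(\eta-1)-3R\eta\le a\le\sigma(\eta-1)$. So every $a$ that ever occurs with $j$ is within $O(R)$ of $z(\eta-1)$.

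For fixed $i$ and $r$, then, only $O(Rb)$ explicitly known pairs can occur. The list is determined by comparisons among $O(Rb)$ linear functions of $\sigma$, and these comparisons change at $O(R^2b^2)$ points. So for fixed $r$, the range of $\sigma$ splits into $O(R^2b^3)$ intervals and single points on which all $b$ lists are constant. Build the structure of Lemma~\ref{lem:match} for each of them and each $r$. There are $O(R^2b^4)=O(b^5)$ structures, of total setup cost $\tO(b^{10})=\tO(\Gamma)$. A query finds its structure by binary search.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:best}]
Give each column $j$ an \emph{anchor} $z_j$, a multiple of $\Gamma$ nearest to $s_j$. Recompute it only when a query has $|s_j-z_j|>\Gamma$. This happens $\tO(H^2/\Gamma)$ times in total. Pack the columns with the same anchor into blocks of $b$, with at most one incomplete block per anchor, padded with zero columns. The distinct anchors are positive multiples of $\Gamma$ with sum $O(H^2)$, so there are $O(H/\sqrt\Gamma)$ of them. Hence there are $O(H/b)$ blocks. Together with a fixed partition of the rows into blocks of $b$, they cut $w$ into $O(H^2/b^2)$ tiles. Each tile keeps the structure of Lemma~\ref{lem:pivot}.

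An entry update rebuilds one tile. An anchor change affects $O(1)$ column blocks, since we can fill the vacated place from the last block of the old anchor. It therefore rebuilds $O(H/b)$ tiles. All builds together cost
\[
\tO\bigl(H^2\Gamma+(H^2/\Gamma)(H/b)\Gamma\bigr)=\tO(H^3/R).
\]

We also keep an estimate $\hat s_j$, which is reset to $s_j$ whenever $|s_j-\hat s_j|>R$. Each row of each tile keeps its columns of positive weight in a search tree ordered by $\hat s_j/w_{ij}$. There are $\tO(H^2/R)$ resets, each costing $\tO(H)$.

To answer a query, do the following in each tile. Evaluate the first $\lceil b/R\rceil$ columns of each row's tree. Also evaluate the columns returned by Lemma~\ref{lem:pivot} for $\Theta(R\log m)$ fresh random pivots. For each row, return the best column seen in any tile. This costs $\tO(b^2/R)$ per tile, and $\tO(H^3/R)$ over all queries.

For correctness, let $j$ be best for row $i$ within a tile, with $w_{ij}>0$. Suppose $j$ is not among the first $\lceil b/R\rceil$ columns of the tree. Then each such column $r$ satisfies
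\[
\frac{s_j}{w_{ij}}\ge\frac{s_j}{\hat s_j}\cdot\frac{\hat s_r}{w_{ir}}
\ge\Bigl(1-\frac R{s_j}\Bigr)\frac{s_r-R}{w_{ir}}
\ge\frac{s_r-3R}{w_{ir}},
\]
where the last step uses $s_r\le2s_j$. So at least a $1/R$ fraction of the pivots satisfy \eqref{eq:near}, and one of them is sampled with high probability.
\end{proof}

\subsection{The Algorithm}

\paragraph{Heavy and light clusters}
A cluster is \emph{heavy} if its volume is at least $d$ and its size is at least $\Gamma^3$. Otherwise it is \emph{light}. A \emph{birth} is a merge of two light clusters that produces a heavy one. Clusters produced by births are disjoint, so there are at most $H$ births and fewer than $H$ merges of two heavy clusters.

The \emph{cost} of a merge is the total volume of its light participants. Participants of volume less than $d$ contribute $O(nd)$ over a run. Participants of size less than $\Gamma^3$ contribute $O(m\Gamma^3)$, because each vertex lies in fewer than $\Gamma^3$ of them. So the total cost of a run is $O(md)$.

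Call an adjacent pair \emph{heavy} if both clusters are heavy, and \emph{light} otherwise. Each heavy cluster $A$ keeps its light neighbors $B$ in a heap keyed by $w(A,B)/|B|$. A global heap, keyed by similarity, holds the top pair of each heavy cluster and all adjacent pairs of two light clusters. Its top is a most similar light pair. The keys in the heap of $A$ do not depend on $|A|$, so merging a light pair takes $\tO(\text{cost})$ time. To merge a heavy pair, we move the entries of the cluster of smaller volume, which takes $\tO(m)$ time over the run.

A heavy cluster receives a new index in $[H]$ at birth. When a heavy pair merges, the cluster of larger volume keeps its index. Let $w_{ij}$ be the weight between the heavy clusters $i\ne j$, let $w_{ii}=0$, and let $s_j$ be the size of cluster $j$. Unused indices have zero weights and size $\Gamma^3$. We store $w$ in the structure of Lemma~\ref{lem:best}.

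\paragraph{Epochs}
The algorithm repeats the following three steps, which form an \emph{epoch}.
\begin{enumerate}
\item \emph{Speculate.} Repeatedly merge a most similar light pair, without updating $w$. Stop when no light pair remains, or just before a merge that would
\begin{itemize}
\item be a birth,
\item bring the cost of this epoch above $d^2$, or
\item bring the number of vertices absorbed by heavy clusters in this epoch above $d$.
\end{itemize}
Record the merges, the resulting size vector $s^*$, and the set $T$ of heavy clusters that grew. Then undo the merges. Note that $|T|\le d$.
\item \emph{Query.} Let $w^0$ be the current matrix. Query it with $s^*$ to get a best column $j(i)$ for each nonzero row $i$.
\item \emph{Replay.} Perform the recorded merges in order, now updating $w$. Before each one, and after the last, find a most similar heavy pair. If there is one that is more similar than every light pair, merge it and end the epoch. If this never happens, perform the merge that stopped the speculation. If there was no such merge, the run is complete.
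\end{enumerate}

\paragraph{Correctness}
Every merge in step 3 has maximum similarity, provided that we find a most similar heavy pair correctly. Call a heavy pair a \emph{candidate} if it lies within $T$, or has the form $\{i,j(i)\}$, or has had its weight changed during this replay.

\begin{lemma}\label{lem:cand}
At each comparison in step 3, if a heavy pair exists, then some most similar heavy pair is a candidate.
\end{lemma}
\begin{proof}
Let $\{i,j\}$ be a heavy pair that is not a candidate. One member, say $j$, is outside $T$, so $s_j=s^*_j$. Also $w_{ij}=w^0_{ij}$. During the recorded merges no heavy cluster appears or disappears, the weights only grow, and the sizes stay at most $s^*$. Therefore
\[
\frac{w_{ij}}{s_j}=\frac{w^0_{ij}}{s^*_j}\le\frac{w^0_{i,j(i)}}{s^*_{j(i)}}\le\frac{w_{i,j(i)}}{s_{j(i)}} .
\]
Dividing by $s_i$ shows that the candidate $\{i,j(i)\}$ is at least as similar as $\{i,j\}$.
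\end{proof}

To track the candidates, each $i\in T$ keeps its candidate partners $j\notin T$ in a heap keyed by $w_{ij}/s_j$. Such a key changes only when $w_{ij}$ does. One more heap, keyed by similarity, holds the tops of these heaps and all remaining candidates. Building the heaps takes $\tO(H+d^2)$ time. At most $d$ recorded merges involve a heavy cluster, and each takes $\tO(d+\text{cost})$ time to process.

\paragraph{Running time}
Every epoch but the last merges a heavy pair, performs a birth, has cost more than $d^2$, or moves more than $d$ vertices into heavy clusters. So there are $O(H+md/d^2+n/d)=O(H)$ epochs. Apart from its final merge and the calls to Lemma~\ref{lem:best}, an epoch takes $\tO(H+d^2)$ time. The final merges take $\tO(md+H^2)$ time together.

It remains to check the conditions of Lemma~\ref{lem:best}. There is one query per epoch. An input edge is added to $w$ at most once, when both its endpoints first lie in heavy clusters, and merging a heavy pair changes $O(H)$ entries. So there are $O(m+H^2)=O(H^2)$ updates. Each query vector has entries at least $\Gamma^3$ and sum at most $n+H\Gamma^3=O(H^2)$.

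Over the run, merges of light pairs move $s$ by $O(n)$ in $\ell_1$ distance. A merge of a heavy pair moves it by at most twice the smaller volume, which sums to $O(m\log m)$. Each $s^*$ is within distance $d$ of the value of $s$ at the start of its epoch. So the distances between consecutive queries sum to $O(m\log m+Hd)=\tO(H^2)$.

The total time is therefore
\[
\tO\bigl(H^2+Hd^2+md+H^3/R\bigr)=\tO\bigl(m^{3/2}/R^{1/4}\bigr).
\]
Since $R^{1/4}=\Theta(F(b)^{1/48})$, this proves Theorem~\ref{thm:alg}. \qed

\section{Conclusion}

We showed that $n\sqrt m$ is conditionally optimal at every density, up to subpolynomial factors, for combinatorial algorithms and for all online algorithms. We also showed that average linkage HAC is already $\PT$-complete on trees of diameter $4$. The main question left open is the exponent for unrestricted offline algorithms on sparse graphs. In particular, does Theorem~\ref{thm:alg} have a converse: would an $O(m^{3/2-\epsilon})$-time algorithm refute the OMv conjecture?

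\begin{thebibliography}{99}

\bibitem{ABFK24} A.~Abboud, K.~Bringmann, N.~Fischer and M.~K\"unnemann. The time complexity of fully sparse matrix multiplication. \emph{SODA}, 2024. arXiv:2309.06317.

\bibitem{AV26} J.~Alman and V.~Vassilevska Williams. Truly subquadratic 3SUM and truly subcubic APSP via triangles in sparse lopsided graphs. arXiv:2610.06783, 2026.

\bibitem{B24} M.~Bateni, L.~Dhulipala, K.~N.~Gowda, D.~E.~Hershkowitz, R.~Jayaram and J.~\L{}\k{a}cki. It's hard to HAC with average linkage! \emph{ICALP}, 2024. arXiv:2404.14730.

\bibitem{DELMS21} L.~Dhulipala, D.~Eisenstat, J.~\L{}\k{a}cki, V.~Mirrokni and J.~Shi. Hierarchical agglomerative graph clustering in nearly-linear time. \emph{ICML}, 2021. arXiv:2106.05610.

\bibitem{DELMS22} L.~Dhulipala, D.~Eisenstat, J.~\L{}\k{a}cki, V.~Mirrokni and J.~Shi. Hierarchical agglomerative graph clustering in poly-logarithmic depth. \emph{NeurIPS}, 2022. arXiv:2206.11654.

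\bibitem{GHR95} R.~Greenlaw, H.~J.~Hoover and W.~L.~Ruzzo. \emph{Limits to Parallel Computation: P-Completeness Theory}. Oxford University Press, 1995.

\bibitem{HKNS15} M.~Henzinger, S.~Krinninger, D.~Nanongkai and T.~Saranurak. Unifying and strengthening hardness for dynamic problems via the online matrix-vector multiplication conjecture. \emph{STOC}, 2015.

\bibitem{HP24} B.~Hu and A.~Polak. Non-Boolean OMv: One more reason to believe lower bounds for dynamic problems. arXiv:2409.15970, 2024.

\bibitem{LW17} K.~G.~Larsen and R.~Williams. Faster online matrix-vector multiplication. \emph{SODA}, 2017.

\bibitem{M26} R.~Majdoddin. Thin matrix products up to $D\le N^{0.172}$ and lossless reductions for 3SUM, Exact Triangle and APSP, with 3SUM over abelian groups and a dichotomy for coordinatewise problems. arXiv:2610.17420, 2026.

\bibitem{O26} OpenAI. An upper bound of 9/4 for the matrix multiplication exponent. Preprint, github.com/openai/math, October 2026.

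\bibitem{VW18} V.~Vassilevska Williams and R.~Williams. Subcubic equivalences between path, matrix, and triangle problems. \emph{Journal of the ACM} 65(5), 2018.

\end{thebibliography}
\end{document}
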